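\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\bd}{\boldsymbol}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wh}{\widehat}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TExt}{\smash{\wh{\operatorname{Ext}}}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\lot}{\otimes^{\mathbf L}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
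\newtheorem*{TheoremCI}{Theorem CI}
\newtheorem*{TheoremS}{Theorem \c S}
\newtheorem*{Theorem1}{Theorem 1}
\newtheorem*{Theorem2}{Theorem 2}
\newtheorem*{Theorem3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title[Self-extensions and deformations]{Self-extensions and deformations\\ of Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Gorenstein local ring of dimension at most $3$ in the linkage
class of a complete intersection, for instance one of codimension $3$. We show
that a finite $R$-module $M$ with $\Ext^2_R(M,M)=0$ has projective dimension at
most $1$. There are versions in every dimension and for other linkage classes.
They follow from a purity theorem for liftings of $M$ to deformations of $R$.
\end{abstract}
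\maketitle

\section*{Introduction}

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring and $M$ is a
finite $R$-module. A conjecture of Auslander and Reiten predicts that $M$ is
free when $\Ext^n_R(M,M\oplus R)=0$ for all $n>0$. Its analogue for
noncommutative symmetric algebras has recently been disproved \cite{OA}. For
commutative Gorenstein rings it is open. We study a sharper question over such
rings: which of the modules $\Ext^n_R(M,M)$ have to vanish in order to force
finite projective dimension?

Over complete intersections one module is enough. The following statement comes
from the lifting theorem of Auslander, Ding and Solberg \cite{ADS} and a result
of Jothilingam \cite{Jt} on regular rings; see Jorgensen \cite{Jo}. Avramov and
Buchweitz \cite[4.2]{AB} obtain finite projective dimension from vanishing in
any positive even degree.

\begin{TheoremCI}
If $R$ is a complete intersection and $\Ext^2_R(M,M)=0$, then $\pd_RM\le1$.
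\end{TheoremCI}

Using rational Poincar\'e series, \c Sega \cite[3.5]{S} found a test that works
beyond complete intersections, but involves infinitely many degrees:

\begin{TheoremS}
If $R$ is Gorenstein with $\codim R\le4$ and $\Ext^n_R(M,M)=0$ for all
$n\gg0$, then $\pd_RM<\infty$.
\end{TheoremS}

Her argument rests on a theorem about pairs of modules, which is false in
codimension $5$ by Jorgensen and \c Sega \cite{JS}. We use deformations instead,
and this removes the bound on the codimension. Call $R$ {\em licci} if
$\wh R\cong Q/I$, with $Q$ regular local and $I$ in the linkage class of a
complete intersection.

\begin{Theorem1}
Let $R$ be a Gorenstein local ring of dimension $d$ that is licci or has
codimension at most $3$. Let $M$ be a finite $R$-module whose associated primes
have height at most $3$. Then $\pd_RM\le1$ if and only if
\[
\Ext^n_R(M,M)=0\quad\text{for}\quad 2\le n\le\max\{2,d-1\}.\tag{$*$}
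\]
In particular, when $d\le3$ every finite $R$-module with $\Ext^2_R(M,M)=0$ has
projective dimension at most $1$.
\end{Theorem1}

This is a case of Theorem \ref{main}, which also treats Gorenstein rings linked
to determinantal rings or to normal Cohen--Macaulay rings. Example \ref{sharp}
shows that the upper limit $d-1$ cannot be lowered for $4\le d\le7$, and that
$\Ext^2$ cannot be traded for $\Ext^1$ when $d=3$. Nonfree modules with
$\Ext^1_R(M,M)=0$ are now known even over Gorenstein domains of dimension one
\cite{CGI,Ph}.

The reason behind Theorem 1 is a purity statement, valid for all Gorenstein
rings. It is proved as Theorem \ref{purity}.

\begin{Theorem2}
Let $S$ be a complete Gorenstein local ring, $\bd x$ an $S$-regular sequence,
and $R=S/(\bd x)$ of dimension $d$. If $M$ satisfies $(*)$, then it lifts to an
$S$-module $L$, and each prime $\fp$ minimal with $\pd_{S_\fp}L_\fp\ge2$ is
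associated to $L$ or has height at most $2$. If also $\Ext^1_R(M,M)=0$, then
``at most $2$'' can be replaced by ``at most $1$''.
\end{Theorem2}

The closest earlier results are those of Huneke and Leuschke \cite{HL} and Araya
\cite{Ar}, who reduce the conjecture for Gorenstein rings to primes of height at
most one. We use Araya's duality argument, in Lemma \ref{dual}. Applied to $S$
it calls for vanishing in a degree that grows with $\dim S$, and the useful
deformations have large dimension. The new point is Proposition \ref{gain}: the
range of vanishing grows by the same amount. Passing to a deformation of a licci
ring is an idea used by Avramov, Buchweitz and \c Sega \cite{ABS} for
Tachikawa's conjecture, and the deformations are the generic links of Huneke and
Ulrich \cite{HU}.

For artinian rings the base of the deformation may be singular, and purity takes
a precise form, proved as Theorem \ref{divisor}:

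\begin{Theorem3}
Let $R$ be an artinian Gorenstein local ring that is the closed fiber of a finite
flat algebra over a complete local ring $B$. A nonfree finite $R$-module $M$ with
$\Ext^1_R(M,M)=0=\Ext^2_R(M,M)$ extends to a flat family over $B$, and the fibers
that are not projective are cut out in $\Spec B$ by a single equation.
\end{Theorem3}

These results fall short of the Auslander--Reiten conjecture for all Gorenstein
rings. They give no information on rings whose deformations all remain highly
singular. In particular, we do not know whether Theorem 1 holds for every
Gorenstein ring of codimension $4$.

\section{Liftings}

In this section $S$ is a complete Gorenstein local ring, $\bd x=x_1,\dots,x_r$
is an $S$-regular sequence, $R=S/(\bd x)$ and $d=\dim R$. Complexes are indexed
cohomologically.

\begin{chunk}\label{lift}
A {\em lifting} of a finite $R$-module $M$ is a finite $S$-module $L$ with
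$L\lot_SR\simeq M$. Equivalently, $\bd x$ is $L$-regular and
$L/\bd xL\cong M$. One then has $\pd_SL=\pd_RM$ and, as $R$ is perfect over $S$,
\[
\RHom_S(L,L)\lot_SR\simeq\RHom_R(M,M).
\]
If $\Ext^2_R(M,M)=0$, then a lifting exists, by \cite[1.7]{ADS}.
\end{chunk}

\begin{lemma}\label{ass}
If $L$ lifts $M$ and $\fp\in\Ass_SL$, then $M$ has an associated prime whose
height in $R$ equals $\hgt\fp$.
\end{lemma}

\begin{proof}
By induction we may take $r=1$ and write $x=x_1$; note that $x\notin\fp$. The
submodule $L'=(0:_L\fp)$ has support $\operatorname{V}(\fp)$. Since $x$ is
$L$-regular, $L'\cap xL=xL'$, so $L'/xL'$ embeds in $M$. Thus a prime $\fq$
minimal over $\fp+(x)$ is associated to $M$. As $S$ is Cohen--Macaulay,
$\hgt\fq=\hgt\fp+1$, and $\fq/(x)$ has height $\hgt\fp$.
\end{proof}

We write $K(\bd x)$ for the Koszul complex, placed in degrees $-r,\dots,0$, and
$\tau^{>n}$, $\tau^{\le n}$ for the canonical truncations.

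\begin{lemma}\label{trunc}
Let $X$ be a complex of $S$-modules with finite cohomology modules. If
$\Ho^n(X\otimes_SK(\bd x))=0$ for some integer $n$, then $\Ho^n(X)=0$ and
\[
(\tau^{>n}X)\otimes_SK(\bd x)\simeq\tau^{>n}\bigl(X\otimes_SK(\bd x)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose first that $\bd x$ is a single element $x$. There is an exact sequence
\[
0\to\Ho^n(X)/x\Ho^n(X)\to\Ho^n(X\otimes_SK(x))\to(0:_{\Ho^{n+1}(X)}x)\to0.
\]
So $\Ho^n(X)=0$ by Nakayama's Lemma, and $x$ acts injectively on
$\Ho^{n+1}(X)$. The latter fact shows that $(\tau^{>n}X)\otimes_SK(x)$ has
cohomology only in degrees above $n$. The complex
$(\tau^{\le n}X)\otimes_SK(x)$ has none in these degrees. Hence tensoring the
truncation triangle of $X$ with $K(x)$ gives the truncation triangle of
$X\otimes_SK(x)$.

In general, descending induction on $j$ gives
$\Ho^n(X\otimes_SK(x_1,\dots,x_j))=0$ for $0\le j\le r$. The isomorphism follows
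by applying the first case $r$ times.
\end{proof}

\begin{proposition}\label{gain}
Let $L$ be a lifting of $M$.
\begin{enumerate}[{\quad\rm(1)}]
\item If $\Ext^i_R(M,M)=0$ for some $i$, then $\Ext^i_S(L,L)=0$.
\item Assume $\Ext^n_R(M,M)=0$ for some $n\ge1$. Let $\fp$ be a prime of $S$ of
height $h$ such that $\Ext^i_S(L,L)_\fp$ has finite length for all $i>n$. Then
\[
\Ext^i_S(L,L)_\fp=0\quad\text{for}\quad n<i\le n+h-d.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Set $X=\RHom_S(L,L)$. Part (1) follows from \ref{lift} and Lemma \ref{trunc}.

(2) Put $C=\tau^{>n}X$ and $C^\dagger=\RHom_S(C,S)$. The cohomology of $C$ is
degreewise finite and bounded below, and $S$ has finite injective dimension.
Therefore the cohomology of $C^\dagger$ is degreewise finite and bounded above,
and the formation of $C^\dagger$ commutes with localization. Since $R$ is perfect
over $S$,
\[
C^\dagger\lot_SR\simeq\RHom_S(C,R)\simeq\RHom_R(C\lot_SR,R).
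\]
By Lemma \ref{trunc} the cohomology of $C\lot_SR$ lies in degrees at least $n+1$.
The ring $R$ has injective dimension $d$, so the complex on the right has no
cohomology in degrees $j\ge d-n$. The highest nonzero cohomology module of
$C^\dagger$, if there is one, survives in $C^\dagger\lot_SR$ by Nakayama's Lemma.
Hence
\[
\Ho^j(C^\dagger)=0\quad\text{for}\quad j\ge d-n.
\]

The modules $\Ho^i(C_\fp)$ have finite length over the $h$-dimensional
Gorenstein ring $S_\fp$. So $\Ext^p_{S_\fp}(\Ho^i(C_\fp),S_\fp)$ vanishes for
$p\ne h$, and for $p=h$ it is the Matlis dual of $\Ho^i(C_\fp)$. It follows that
this Matlis dual is $\Ho^{h-i}(C^\dagger)_\fp$, which is zero when
$h-i\ge d-n$. Finally, $\Ho^i(C_\fp)=\Ext^i_S(L,L)_\fp$ for $i>n$.
\end{proof}

\section{Purity}

We recall what is needed about Tate cohomology; see Buchweitz \cite{Bu}.

\begin{chunk}\label{tate}
Let $A$ be a Gorenstein local ring of dimension $h$ and $N$ a nonzero finite
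$A$-module. Set $g=h-\depth_AN$. There is an exact complex $T$ of finite free
modules, with a map to a free resolution of $N$ that is bijective in homological
degrees at least $g$. The cohomology of $\Hom_A(T,N)$ is denoted
$\TExt^*_A(N,N)$. It does not change when $N$ is replaced by a syzygy, and the
following hold:
\begin{enumerate}[{\quad\rm(1)}]
\item The map $\Ext^i_A(N,N)\to\TExt^i_A(N,N)$ is surjective for $i\ge g$ and
bijective for $i>g$.
\item $\TExt^0_A(N,N)=0$ if and only if $\pd_AN<\infty$.
\item (Auslander--Reiten duality) If $N$ has finite projective dimension at each
nonmaximal prime, then $\TExt^i_A(N,N)$ and $\TExt^{h-1-i}_A(N,N)$ have finite
length and are Matlis dual to each other, for all $i\in\mathbb Z$.
\end{enumerate}
Property (3) is usually stated for maximal Cohen--Macaulay modules that are free
on the punctured spectrum; one applies it to an $h$th syzygy of $N$.
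\end{chunk}

For maximal Cohen--Macaulay modules the next lemma is due to Araya \cite{Ar}.

\begin{lemma}\label{dual}
Let $A$ be a Gorenstein local ring of dimension $h$ and $N$ a finite $A$-module
of positive depth. If $\pd_AN=\infty$ and $N$ has finite projective dimension at
each nonmaximal prime, then $\Ext^{h-1}_A(N,N)\ne0$.
\end{lemma}

\begin{proof}
By \ref{tate}(2) and (3) we have $\TExt^{h-1}_A(N,N)\ne0$. The depth hypothesis
gives $g\le h-1$, so \ref{tate}(1) applies.
\end{proof}

\begin{theorem}\label{purity}
Let $S$ be a complete Gorenstein local ring, $\bd x$ an $S$-regular sequence,
$R=S/(\bd x)$ and $d=\dim R$. Let $M$ be a finite $R$-module satisfying $(*)$.
Then $M$ has a lifting $L$, and $\Ext^2_S(L,L)=0$.

Let $\fp$ be minimal among the primes of $S$ with $\pd_{S_\fp}L_\fp\ge2$, and
assume $\fp\notin\Ass_SL$. Then $\hgt\fp\le2$. If moreover $\Ext^1_R(M,M)=0$,
then $\hgt\fp\le1$.
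\end{theorem}

\begin{proof}
The first assertions come from \ref{lift} and Proposition \ref{gain}(1).

Set $A=S_\fp$, $N=L_\fp$, $h=\hgt\fp$ and $n=\max\{2,d-1\}$. At each nonmaximal
prime of $A$ the module $N$ has projective dimension at most $1$, so
$\Ext^i_A(N,N)$ has finite length for $i\ge2$. By Proposition \ref{gain} it
vanishes for $2\le i\le n$ and for $n<i\le n+h-d$. As $n+h-d\ge h-1$, we obtain
\[
\Ext^i_A(N,N)=0\quad\text{for}\quad2\le i\le h-1.
\]

We have $\depth_AN\ge1$. If $p=\pd_AN$ were finite, the Auslander--Buchsbaum
formula would give $2\le p\le h-1$. This is impossible, because
$\Ext^p_A(N,N)\ne0$ by Nakayama's Lemma. Thus $\pd_AN=\infty$, and Lemma
\ref{dual} gives $\Ext^{h-1}_A(N,N)\ne0$. This forces $h\le2$. When
$\Ext^1_R(M,M)=0$ we also have $\Ext^1_A(N,N)=0$ by Proposition \ref{gain}(1),
which excludes $h=2$.
\end{proof}

\section{Linkage}

In this section $Q$ is a regular local ring and $I$ is a proper ideal of height
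$c$ such that $Q/I$ is Cohen--Macaulay.

\begin{definition}\label{Ds}
For an integer $s\ge0$, we say that $I$ satisfies $(D_s)$ if there are a regular
local ring $P$, an ideal $I'$ of $P$, and a sequence $\bd x$ that is regular on
both $P$ and $P/I'$, such that:
\begin{enumerate}[{\quad\rm(1)}]
\item there is an isomorphism $P/(\bd x)\cong Q$ under which $I'Q=I$;
\item $I'_\fp$ is generated by $c$ elements for each prime $\fp\supseteq I'$ of
height at most $c+s$.
\end{enumerate}
Note that $P/I'$ is then Cohen--Macaulay and $I'$ has height $c$.
\end{definition}

\begin{example}\label{examples}
(1) If $Q/I$ is a complete intersection at all its primes of height at most $s$,
then $I$ satisfies $(D_s)$ with $P=Q$. Thus complete intersections satisfy
$(D_s)$ for all $s$, and $I$ satisfies $(D_1)$ when $Q/I$ is normal.

(2) If $Q/I$ is Gorenstein and $c=3$, then $I$ satisfies $(D_6)$. Indeed, by
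Buchsbaum and Eisenbud \cite{BE}, $I$ is generated by the Pfaffians of order
$m-1$ of an alternating $m\times m$ matrix $a$, with $m$ odd. By (1) we may assume
$m\ge5$. Let $Y$ be a generic alternating matrix, let $P$ be $Q[Y]$ localized at
the origin of the closed fiber, and let $I'$ be generated by the Pfaffians of
order $m-1$ of $a+Y$. Then $P/I'$ is Cohen--Macaulay, and a dimension count shows
that the variables form a regular sequence on it. Where some Pfaffian of order
$m-3$ is a unit, $I'$ is generated by three elements. The Pfaffians of order
$m-3$ generate an ideal of height at least $10$.

(3) In the same way, the ideal of $t\times t$ minors of an $m\times n$ matrix
satisfies $(D_2)$ if it has the generic height $(m-t+1)(n-t+1)$. Here the generic
heights of the ideals of minors of sizes $t-1$ and $t$ differ by
$m+n-2t+3\ge3$.
\end{example}

Two proper ideals $I$, $J$ of height $c$ are {\em linked} if $J=(\bd f):I$ and
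$I=(\bd f):J$ for a regular sequence $\bd f=f_1,\dots,f_c$ in $I\cap J$. In that
case $Q/J$ is again Cohen--Macaulay, by Peskine and Szpiro \cite{PS}. The next
result belongs to the theory of generic links \cite{HU}; we prove it in the form
we need.

\begin{proposition}\label{link}
Let $s\le3$. If $I$ satisfies $(D_s)$ and $J$ is linked to $I$, then $J$
satisfies $(D_s)$.
\end{proposition}

\begin{proof}
Take $(P,\fn)$, $I'=(g_1,\dots,g_m)$ and $\bd x$ as in Definition \ref{Ds}. Choose
$a_{ij}\in P$ such that $\sum_ja_{ij}g_j$ maps to $f_i$. For a $c\times m$ matrix
$Y$ of variables, set
\[
P'=P[Y]_{(\fn,Y)},\qquad f_i'=\sum_j(a_{ij}+Y_{ij})g_j,\qquad
J'=(\bd f'):I'P'.
\]
Let $\bd y$ be the sequence formed by $\bd x$ and the entries of $Y$, so that
$P'/(\bd y)=Q$. The sequence $\bd y,\bd f'$ is regular on $P'$. Hence
$G=P'/(\bd f')$ is Gorenstein, $\bd y$ is $G$-regular, and $G/(\bd y)=Q/(\bd f)$.
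Consider the exact sequence
\[
0\to\Hom_G(P'/I'P',G)\to G\to P'/J'\to0.
\]
The $G$-module $P'/I'P'$ is maximal Cohen--Macaulay. By \cite{PS} so is every
nonzero term of the sequence, which therefore stays exact modulo $\bd y$. Since
$\Ext^{i}_G(P'/I'P',G)=0$ for $i>0$, its first term reduces to
$\Hom_Q(Q/I,Q/(\bd f))=J/(\bd f)$. Thus $J'Q=J$, and $\bd y$ is regular on
$P'/J'$.

Let $\fq\supseteq J'$ be a prime of $P'$ of height at most $c+s$, and put
$\fp=\fq\cap P$. If $\fp\not\supseteq I'$, then $J'_\fq=(\bd f')_\fq$ has $c$
generators. Assume $\fp\supseteq I'$. Then $c\le\hgt\fp\le c+s$, so after
renumbering $I'_\fp=(g_1,\dots,g_c)$. Expressing the other $g_j$ through these, we
get
\[
(f_1',\dots,f_c')^{\mathsf T}=Z\,(g_1,\dots,g_c)^{\mathsf T},
\]
where the entries of the $c\times c$ matrix $Z$ are part of a system of variables
of the polynomial ring $P_\fp[Y]$. The prime defined by $\fq$ in
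$\kappa(\fp)[Y]$ has height at most $s\le3$. The minors of size $c-1$ of $Z$
generate an ideal of height $4$ there, or the unit ideal if $c=1$. So one of
these minors is a unit in $P'_\fq$.

Row and column operations over $P'_\fq$ now bring $Z$ to a diagonal matrix with
entries $1,\dots,1,z$. For a suitable regular sequence $u_1,\dots,u_c$
generating $I'P'_\fq$ we then have
$(\bd f')_\fq=(u_1,\dots,u_{c-1},zu_c)$. Hence
$J'_\fq=(u_1,\dots,u_{c-1},z)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Gorenstein local ring of dimension $d$ with $\wh R\cong Q/I$, and let
$s\ge1$. Assume that $I$ satisfies $(D_s)$, or that $s\le3$ and $I$ is in the
linkage class of an ideal satisfying $(D_s)$. Let $M$ be a finite $R$-module that
satisfies $(*)$ and whose associated primes have height at most $s$.
\begin{enumerate}[{\quad\rm(1)}]
\item If $s\ge2$, then $\pd_RM\le1$.
\item If $\Ext^1_R(M,M)=0$, then $M$ is free.
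\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{link}, $I$ satisfies $(D_s)$ in either case. The fibers of
$R\to\wh R$ are Cohen--Macaulay, because $\wh R$ is. So each associated prime of
$\wh M$ contracts to an associated prime of $M$ of the same height, and we may
assume that $R$ is complete.

Take $P$, $I'$, $\bd x$ as in Definition \ref{Ds} and let $S$ be the completion of
$P/I'$. Then $R\cong S/(\bd x)$, so $S$ is Gorenstein. Contraction from $\wh P$ to
$P$ does not increase heights, so $S_\fp$ is a complete intersection whenever
$\hgt\fp\le s$.

Let $L$ be the lifting given by Theorem \ref{purity}. Suppose that
$\pd_SL\ge2$, and choose a prime $\fp$ minimal with $\pd_{S_\fp}L_\fp\ge2$. Under
the hypothesis of either (1) or (2) we have $\hgt\fp\le s$. This follows from
Lemma \ref{ass} if $\fp\in\Ass_SL$, and from Theorem \ref{purity} otherwise. Thus
$S_\fp$ is a complete intersection. As $\Ext^2_S(L,L)=0$, Theorem CI gives
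$\pd_{S_\fp}L_\fp\le1$, a contradiction.

We conclude that $\pd_RM=\pd_SL\le1$. If equality holds, then
$\Ext^1_R(M,M)\ne0$ by Nakayama's Lemma, which completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm1}]
A module with $\pd_RM\le1$ clearly satisfies $(*)$. For the converse apply
Theorem \ref{main}(1) with $s=3$. Its hypothesis holds by Example
\ref{examples}(1) and (2), since Gorenstein rings of codimension at most $2$ are
complete intersections.
\end{proof}

Over a Gorenstein ring, $\Ext^n_R(M,R)=0$ for $1\le n\le d$ means that $M$ is zero
or maximal Cohen--Macaulay. Taking $s=1$ we get an effective case of the
Auslander--Reiten conjecture:

\begin{corollary}
Let $R$ be Gorenstein of dimension $d$ with $\wh R\cong Q/I$, where $I$ is in the
linkage class of an ideal defining a normal Cohen--Macaulay ring. If
$\Ext^n_R(M,M\oplus R)=0$ for $1\le n\le\max\{2,d\}$, then $M$ is free.\qed
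\end{corollary}

\begin{example}\label{sharp}
Let $S$ be the local ring at the vertex of the Pl\"ucker cone over the
Grassmannian $X$ of planes in $\mathbb C^5$. It is Gorenstein, of dimension $7$ and
codimension $3$. Let $\mathcal E$ be the dual of the tautological bundle of rank
$2$.

By Bott's theorem, the cohomology of $(\operatorname{Sym}^a\mathcal E)(m)$ is zero
if the sequence
\[
(m+a+4,\ m+3,\ 2,\ 1,\ 0)
\]
has a repetition. Otherwise it is concentrated in the degree given by the number
of inversions. A degree other than $0$ and $6$ requires $m+a+4\ge3$ and
$m+3\le-1$, hence $a\ge3$. So no twist of $\mathcal E$, or of
$\mathcal E^\vee\otimes\mathcal E\cong\mathcal O_X\oplus
(\operatorname{Sym}^2\mathcal E)(-1)$, has cohomology in degrees $1,\dots,5$.

Let $L$ be the $S$-module obtained by localizing
$\bigoplus_m\Ho^0(X,\mathcal E(m))$. It is maximal Cohen--Macaulay by the above,
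and it is not free, because $\mathcal E$ is indecomposable. Since $L$ has depth
$7$ and is free on the punctured spectrum,
\[
\Ext^n_S(L,L)\cong\bigoplus_m
\Ho^n\bigl(X,(\mathcal E^\vee\otimes\mathcal E)(m)\bigr)=0
\quad\text{for}\quad1\le n\le5.
\]
For $3\le d\le7$ choose an $S$-regular sequence $\bd x$ of length $7-d$, and put
$R=S/(\bd x)$ and $M=L/\bd xL$. Then $R$ is Gorenstein of dimension $d$. If
$\bd x$ consists of linear forms, $R$ has codimension $3$. The module $M$ is
maximal Cohen--Macaulay of infinite projective dimension. By the exact sequence
in the proof of Lemma \ref{trunc}, each element of $\bd x$ shortens the range of
vanishing by at most one. Hence $\Ext^n_R(M,M)=0$ for $1\le n\le d-2$.
\end{example}

\section{Flat families}

In this section $(B,\fn)$ is a complete local ring and $S$ is a finite flat
commutative $B$-algebra such that $R=S/\fn S$ is local and Gorenstein. For
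$\fp\in\Spec B$ and a $B$-module $L$ we write $L(\fp)=L\otimes_B\kappa(\fp)$.

\begin{theorem}\label{divisor}
Let $M$ be a nonfree finite $R$-module with $\Ext^1_R(M,M)=0$ and
$\Ext^2_R(M,M)=0$. There exist a finite $S$-module $L$, flat over $B$ with
$L/\fn L\cong M$, and an element $\delta\in\fn$, such that for each
$\fp\in\Spec B$:
\begin{enumerate}[{\quad\rm(1)}]
\item $L(\fp)$ is projective over $S(\fp)$ if and only if $\delta\notin\fp$;
\item if $n>0$ and $\Ext^n_R(M,M)=0$, then $\Ext^n_{S(\fp)}(L(\fp),L(\fp))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The obstruction to extending a flat deformation of $M$ from $B/\fn^j$ to
$B/\fn^{j+1}$ lies in $\Ext^2_R(M,M)\otimes_B\fn^j/\fn^{j+1}$, which is zero. The
inverse limit of successive extensions gives $L$.

The $S$-module $\Hom_B(S,B)$ is cyclic, because its reduction modulo $\fn$ is
isomorphic to $R$. Comparing ranks over $B$ gives $\Hom_B(S,B)\cong S$. Splice a
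resolution of $L$ by finite free $S$-modules with the $B$-dual of such a
resolution of $\Hom_B(L,B)$. The result is a complex $T$ of finite free
$S$-modules that is split exact over $B$. So each $T(\fp)$ is a complete
resolution of $L(\fp)$ over the self-injective ring $S(\fp)$.

The complex $\Hom_S(T,L)$ consists of finite free $B$-modules, and its fiber at
$\fp$ computes $\TExt^*_{S(\fp)}(L(\fp),L(\fp))$. After removing a contractible
summand we obtain a complex $F$ with the same properties and with differential
zero modulo $\fn$. The rank of $F^n$ is then the dimension of $\TExt^n_R(M,M)$
over $B/\fn$. In view of \ref{tate}(1), this proves (2).

By hypothesis $F^1=0$. From \ref{tate}(3) with $h=0$ we see that $F^{-2}=0$, and
that $F^{-1}$ and $F^0$ have the same rank. This rank is positive by
\ref{tate}(2). Let $\delta$ be the determinant of the differential
$\partial\colon F^{-1}\to F^0$; it lies in $\fn$. The module
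$\TExt^0_{S(\fp)}(L(\fp),L(\fp))$ is the cokernel of $\partial(\fp)$, so it
vanishes exactly when $\delta\notin\fp$. Applying \ref{tate}(2) to the local
factors of $S(\fp)$ proves (1).
\end{proof}

A counterexample to the Auslander--Reiten conjecture over an artinian Gorenstein
ring therefore spreads to codimension at most one in every flat family through
that ring. In particular, Theorem \c S has consequences for rings of any
embedding dimension:

\begin{corollary}
Assume that for each prime $\fp$ of $B$ of height at most $1$ the local factors of
$S(\fp)$ have embedding dimension at most $4$. Then every finite $R$-module $M$
with $\Ext^n_R(M,M)=0$ for all $n>0$ is free.
\end{corollary}

\begin{proof}
Suppose $M$ is not free, and take $L$ and $\delta$ from Theorem \ref{divisor}. A
prime $\fp$ minimal over $(\delta)$ has height at most $1$. Over some local factor
of $S(\fp)$ the module $L(\fp)$ is not free, so it has infinite projective
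dimension, while its self-extensions vanish in all positive degrees. This
contradicts Theorem \c S.
\end{proof}

\end{document}
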